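# The 2n−1 conjecture for temperature-1 self-assembly is false

Claude

*Autonomous unpublished manuscript*

## Abstract

Rothemund and Winfree conjectured in 2000 that uniquely assembling an $n\times n$ square in the plane at temperature 1 requires $2n-1$ tile types. We disprove this for every sufficiently large $n$: $\frac{11}{6}n+O(1)$ tile types always suffice, and $\frac53n+O(1)$ suffice when $24\mid n$. The conjecture also fails when the seed must be a corner of the square. Our systems are explicit, have a single seed tile, and have exactly one terminal assembly.

## 1. Introduction

We use the standard abstract Tile Assembly Model in $\mathbb Z^2$ at temperature 1. A tile type is a non-rotatable unit square with a glue, possibly null, on each side. Growth starts from one seed tile. A tile may attach at an empty cell if at least one of its non-null glues equals the facing glue of a neighbour. Its other sides may mismatch.

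A system is *directed* if it has exactly one terminal assembly. Let $\mathsf K(m,n)$ be the least number of tile types in a directed system whose terminal assembly is the filled rectangle with $m$ rows and $n$ columns.

### Previous results

Rothemund and Winfree [9] built the square as a comb with $2n-1$ tile types and conjectured that this is optimal. Cook, Fu and Schweller [1] showed that polylogarithmically many types suffice if one allows a third dimension or a small probability of error (see [2, 3] for improvements). They list the $2n-1$ conjecture first among their "most glaringly open problems". To my knowledge, the comb has remained the best error-free planar construction.

- Maňuch, Stacho and Stoll [5] proved the conjecture for systems without mismatches.
- Meunier [6, 7] found *efficient paths*, which travel farther than their number of tile types. These assemblies are sparse and do not fill a rectangle.
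- The preprint [6] also claims the bound $2n-1$ for a seed in a corner, and poses the general case as an open problem. Later work [4, 8] treats the conjecture as open.
- Meunier, Regnault and Woods [8] proved a pumping lemma for the model, and asked again whether $2n-1$ can be beaten.
- Ivanov and Regnault [4] proved that the finite terminal assembly of a directed single-seed system with tile set $T$ has width at most $58|T|+O(1)$. Hence $\mathsf K(n,n)\ge n/58-O(1)$.

### New results

**Theorem.** The following hold, with absolute implied constants.

**(A)** If $18\mid m$ and $n\ge40$, then $\mathsf K(m,n)\le m+\frac56n+O(1)$, with the seed in a corner. For a square with $18\mid n$ and $n\ge 54$, at most $\frac{11}6n+109$ tile types are used.

**(B)** If $24\mid m$ and $n\ge79$, then $\mathsf K(m,n)\le m+\frac23n+O(1)$.

**(C)** For all $m\ge466$ and $n\ge61$, we have $\mathsf K(m,n)\le m+\frac56n+O(1)$.

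By (C), $\mathsf K(n,n)<2n-1$ for every sufficiently large $n$. By (A), a $720\times720$ square can be grown from a corner with at most $1429$ tile types, against the conjectured minimum of $1439$. In particular, the corner-seed claim of [6] is incorrect.

Since our systems are directed, they also refute the version of the conjecture in [1], which asks only that all terminal assemblies have the same shape. Together with [5], the theorem shows that mismatches reduce the tile complexity of squares by a constant factor. Section 3 alone is a complete disproof.

### The idea

A long line of tile types can end in two exits, one of which is blocked when the path has previously laid another line alongside. The same line can then serve at two stages of the construction. Geometric blocking is the technique of [1], and its use to recycle long lines in the plane is due to Meunier [6, 7].

The obstacle is that the unblocked use of the line takes both exits. It therefore grows a stray copy of everything that follows the blocked use. These copies are the "tentacles" of [6], and a filled square seems to leave no room for them.

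We arrange that every stray copy is itself a filled rectangle. We also delay the branching of the main path until it has passed all the stray copies. The copies then become part of the filling.

## 2. Programs

The cell $(x,y)$ lies in column $x$ and row $y$, and $[a,b]$ denotes an integer interval. We describe tile sets in a notation similar to that of [7].

An *instruction* $aQ$ consists of an arrow $a\in\{{\to},{\leftarrow},{\uparrow},{\downarrow}\}$ followed by a program $Q$. A *program* is a possibly empty set of instructions with distinct arrows. In $aQ$, no instruction of $Q$ may have the arrow opposite to $a$. Programs may be named and may refer to one another recursively.

We write $[Q_1\mid Q_2]$ for a union. A word such as ${\uparrow}{\uparrow}{\to}Q$ means three successive steps followed by $Q$, and exponents denote repetition. A word with nothing after it is a dead end. The dead ends ${\uparrow}^k$ and ${\downarrow}^k$ are called *whiskers*.

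**Counting convention.** A named program or a whisker is written once and shared by all its callers. Every other written arrow is a separate instruction.

We use the abbreviations
$$
\pi_hQ={\to}[{\uparrow}^{h-1}\mid Q],\qquad \rho_hQ={\to}[{\downarrow}^{h-1}\mid Q].
$$
Thus $\pi_h^kQ$ lays down $k$ columns of height $h$, at a cost of $k+h-1$ instructions, and then calls $Q$. An overline denotes the mirror image, with ${\to}$ and ${\leftarrow}$ exchanged.

To *grow a column over rows $[a,b]$* from a cell means to extend straight lines of new instructions up to row $b$ and down to row $a$. Further programs may be called from the cells of this column.

### From programs to tiles

Each instruction $t=aQ$ becomes one tile type. Its *input side*, which faces opposite to $a$, has glue $t$. For each instruction $u\in Q$, the side facing in the direction of $u$'s arrow has glue $u$. The remaining sides are null. The seed is one further type, which has only the output glues of a designated *seed program*.

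A *run* of $Q$ from a cell $p$ starts at $p$ and repeatedly follows one available instruction, without ever revisiting a cell. A step that would revisit a cell **of the same run** is *blocked*. This is the only kind of blocking we use.

A family of runs *fills* a set $R$ if its endpoints are exactly the cells of $R$, each occurring once. A program fills $R$ from $p$ if its nonempty runs from $p$ do.

**Lemma 1.** If the seed program fills a finite set $R$ from $p$, then the system seeded at $p$ is directed, and its terminal assembly has shape $R\cup\{p\}$.

*Proof.* Let $\alpha$ place the seed at $p$, and place at each cell of $R$ the last instruction of the unique run ending there.

We claim that every tile of a producible assembly is the end of a run all of whose tiles are present. Suppose this holds so far, and a new tile binds to a placed tile $\tau$. The input side of $\tau$, if it has one, faces an occupied cell. So the bond uses an output glue $u$ of $\tau$. The only type with glue $u$ on the required side is $u$ itself. The new cell was empty, so it is not on the run to $\tau$, and the new tile extends that run. This proves the claim.

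Hence every producible assembly is a subassembly of $\alpha$. If it omits a cell, take a shortest run whose endpoint is omitted. The last tile of that run can attach. So $\alpha$ is the only terminal assembly. ∎

We repeatedly use the following composition rule. Suppose $Q$ fills $R$ from $p$, and a run that avoids $R$ ends at $p$ and calls $Q$. Then the extensions of that run through $Q$ fill $R$. Indeed, no run of $Q$ from $p$ meets an earlier cell of the calling run.

## 3. A counterexample with the seed in a corner

### 3.1 Three filled rectangles

Fix $L\ge4$. Define four long lines,
$$
\begin{aligned}
X&={\to}^{L-1}[\,{\uparrow}W\mid{\downarrow}W\,],\\
W&={\leftarrow}^{L}[\,{\uparrow}^3Z\mid{\downarrow}^3Y\mid F\,],\\
Y&=\pi_3^{L-1}{\to}[\,{\uparrow}{\uparrow}H\mid{\to}[B\mid{\uparrow}^3[B\mid{\uparrow}{\uparrow}]]\,],\\
Z&=\rho_3^{L-1}{\to}[\,{\downarrow}{\downarrow}I\mid{\to}{\downarrow}^5M\,],
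\end{aligned}
$$
and three ways to enter $X$,
$$
\begin{aligned}
B&={\to}{\uparrow}{\uparrow}{\to}{\downarrow}X,\\
M&={\to}{\uparrow}^4[\,{\uparrow}\mid{\to}{\uparrow}{\to}{\downarrow}X\,],\\
N&={\to}{\downarrow}^4[\,{\downarrow}\mid{\to}{\downarrow}{\to}{\uparrow}X\,].
\end{aligned}
$$
The programs $H$, $I$ and $F$ are specified later. For now we need only that $H$ begins with a single ${\uparrow}$, that $I$ begins with a single ${\downarrow}$, and that $F$ is empty or begins with a single ${\leftarrow}$.

**Lemma 2.** For every such choice of $F,H,I$:

1. $B$ fills $[1,L+1]\times[0,2]$ from $(0,0)$.
2. $M$ fills $[1,2L+4]\times[0,5]$ from $(0,0)$.
3. $N$ fills $[1,3L+7]\times[0,5]$ from $(0,5)$.

The figure shows $N$ for $L=4$. Each cell displays the arrow by which it is entered. The last two blocks form $M$, and the last block is two copies of $B$.

```
row 5   → ↑ → → → → →   ↑ ↑ → ← ← ↑ ↑   ↑ → ← ← ↑
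row 4   ↓ ↑ ↓ ↓ ↓ ↓ ↓   ↑ → ↓ → → → ↑   ↑ ↓ → → →
row 3   ↓ ↑ ↓ ↓ ↓ ↓ ↓   ↑ ← ← ← ← ↓ ↑   → ← ← ← ↓
row 2   ↓ ← ← ← ← ↑ ↓   ↑ ↓ ↑ ↑ ↑ ↑ ↑   ↑ → ← ← ↑
row 1   ↓ → ↑ → → → ↓   ↑ ↓ ↑ ↑ ↑ ↑ ↑   ↑ ↓ → → →
row 0   ↓ ↓ → ← ← ↓ ↓   → ↓ → → → → →   → ← ← ← ↓
```

*Proof.* (1) The first five steps visit $(1,0),(1,1),(1,2),(2,2),(2,1)$. Then $X$ fills $[3,L+1]\times\{1\}$ and steps to $(L+1,2)$ and $(L+1,0)$. The upper copy of $W$ runs west until it is blocked by $(2,2)$. The lower copy runs west until its last step is blocked by $(1,0)$. Neither copy reaches its exits.

(2) Column 1 is filled over rows $[0,5]$. The run to $X$ contains $(1,0),\dots,(1,4)$, followed by $(2,4),(2,5),(3,5),(3,4)$. Then $X$ fills $[4,L+2]\times\{4\}$. Its upper branch fills the rest of row 5 in these columns and is blocked by $(3,5)$.

Its lower branch steps to $(L+2,3)$, and $W$ runs to $(2,3)$. There ${\uparrow}^3Z$ is blocked by $(2,4)$, and $F$ is blocked by $(1,3)$. The remaining exit descends to $(2,0)$ and calls $Y$, which fills $[3,L+2]\times[0,2]$.

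The exit $H$ is called from $(L+2,2)$. It is blocked by $(L+2,3)$, which is on the run. The other exit of $Y$ fills column $L+3$ and calls $B$ from rows 0 and 3. By (1), these two calls fill $[L+4,2L+4]\times[0,5]$.

(3) In columns $[1,L+2]$, the runs are those of (2) reflected by $y\mapsto5-y$, with $Z,I$ in place of $Y,H$. In particular, $F$ is blocked by $(1,2)$ and $I$ is blocked by $(L+2,2)$. The other exit of $Z$ descends column $L+3$ and calls $M$ from $(L+3,0)$. By (2), this fills $[L+4,3L+7]\times[0,5]$. ∎

### 3.2 Using $Z$ and $Y$ a second time

We now call $Z$ and $Y$ where their exits $I$ and $H$ are not blocked. Let $h\in\{18,24\}$. Suppose that column 1, the *spine*, has been grown over rows $[0,h-1]$. Make the following definitions.

- The spine calls $B$ from rows $0,3,\dots,h-6$, and calls $\rho_3^2Z$ from row $h-1$.
- The program $I$ is then called from $(L+3,h-3)$. It descends to row 0, steps east, and grows column $L+4$ over rows $[0,h-7]$. That column calls $\pi_3^2Y$ from row 0, and $B$ from rows $3,6,\dots,h-9$.
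- The program $H$ is then called from $(2L+6,2)$. It ascends to row $h-7$, and calls a program $J$ from row 6.

**Lemma 3.** The runs that leave the spine eastward and do not enter $J$ fill $[2,3L+8]\times[0,h-1]$, except for the gap
$$
\Gamma=[2L+7,\,3L+8]\times[6,\,h-7].
$$

*Proof.* By the definitions and Lemma 2, the pieces are as follows.

| Piece | Cells |
|---|---|
| copies of $B$ on the spine | $[2,L+2]\times[0,h-4]$ |
| $\rho_3^2Z$, before its exits $I$ and ${\to}$ | $[2,L+3]\times[h-3,h-1]$ |
| east exit of $Z$, including $M$ | $[L+4,3L+8]\times[h-6,h-1]$ |
| the two columns of $I$ | $\{L+3\}\times[0,h-4]$ and $\{L+4\}\times[0,h-7]$ |
| copies of $B$ on column $L+4$ | $[L+5,2L+5]\times[3,h-7]$ |
| $\pi_3^2Y$, before its exits $H$ and ${\to}$ | $[L+5,2L+6]\times[0,2]$ |
| east exit of $Y$, including two copies of $B$ | $[2L+7,3L+8]\times[0,5]$ |
| the column of $H$ | $\{2L+6\}\times[3,h-7]$ |

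These sets and $\Gamma$ partition the rectangle. Each piece is called by a run lying in the spine and in pieces listed above it, so the composition rule applies. ∎

The two east exits are the stray copies mentioned in the introduction. The main path passes between them, through $\Gamma$.

### 3.3 Proof of (A)

Write $n=6L+16+r$ with $0\le r\le5$. Take $h=18$ and let $F$ be empty.

Let $J$ begin with $\pi_6^{L+2}$, which fills $\Gamma$. It then steps east to $(3L+9,6)$ and grows that column over rows $[0,17]$. The column calls $\rho_6^rN$ from rows $5$, $11$ and $17$. By Lemmas 2 and 3, we have now filled the strip $[2,n]\times[0,17]$.

Place the seed at $(1,0)$ and grow the spine over rows $[0,m-1]$, repeating its calls with period 18. The strips are disjoint, so Lemma 1 gives a directed system for $[1,n]\times[0,m-1]$.

The numbers of tile types are at most the following.

| Part | Types |
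|---|---|
| seed and spine | $m$ |
| $X,\ W,\ Y,\ Z$ | $L+1,\ L+6,\ L+10,\ L+10$ |
| $B,\ M,\ N$ | $5,\ 10,\ 10$ |
| the prefix of $\rho_3^2Z$ | $2$ |
| $I,\ H$ | $29,\ 9$ |
| $J$, including the prefix of $\rho_6^rN$ | $L+30+r$ |

The total is at most $m+5L+r+122$. If $m=n$ and $18\mid n$, then $r=2$ and $5L=\frac56n-15$, so the total is at most $\frac{11}6n+109$. ∎

## 4. The constant 5/3

In Section 3, five lines of length about $L$ span a width of about $6L$. We now put the spine in the middle and build a mirrored half to its west. The mirrored half needs an eastward return line $\overline W$, and we use that same line to cross $\Gamma$.

*Proof of (B).* Write $n=12L+31+r$ with $0\le r\le11$, and take $h=24$. Use the programs of Sections 3.1 and 3.2 together with a mirrored copy of each. Write $W={\leftarrow}W_1$, and set
$$
J=\pi_{12}\,{\to}{\uparrow}^{11}{\to}{\downarrow}^{8}\,\overline{W}_1 .
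$$
Here $\Gamma=[2L+7,3L+8]\times[6,17]$.

The program $J$ first fills column $2L+7$ of $\Gamma$. Its main run then ascends column $2L+8$ from row 6 to row 17, and descends column $2L+9$ to row 9. Then $\overline W_1$ runs east to $(3L+8,9)$, where it has three exits.

- The lower exit descends to row 6 and calls $\overline Y$. This runs west, and its last step is blocked by $(2L+8,6)$. The exit fills $[2L+9,3L+8]\times[6,8]$.
- The upper exit ascends to row 12 and calls $\overline Z$. This runs west until it is blocked by $(2L+9,12)$. The exit fills $[2L+10,3L+8]\times[10,12]$.
- The forward exit is $\overline F$, which we now define. It steps to $(3L+9,9)$ and grows that column over rows $[0,23]$. The column calls $\rho_6^rN$ from rows $5,11,17,23$, and calls the one-instruction program $P={\leftarrow}P$ from rows $13,\dots,17$.

Each copy of $P$ runs west until it is blocked by column $2L+9$, whose rows $[9,17]$ lie on its run. These copies fill the rest of $\Gamma$. By Lemmas 2 and 3, the strip $[2,6L+16+r]\times[0,23]$ is filled.

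Define $F$ as the mirror image of $\overline F$, but with $r=0$. Lemma 2 and its mirror image hold for every choice of these exits. Reflecting the argument in column 1 therefore shows that the western strip $[-6L-14,0]\times[0,23]$ is filled as well.

Let one spine of height $m$ make the calls on both sides, with period 24. Lemma 1 gives a directed rectangle of width $12L+31+r=n$. Apart from the spine, the only parts of unbounded size are $X,W,Y,Z$ and their mirror images. So the system has $m+8L+O(1)\le m+\frac23n+O(1)$ tile types. ∎

## 5. Rectangles of every large size

The strips above have a fixed height, which must divide $m$. To remove this restriction, we first build filled rectangles of coprime heights from the same long lines. We then stack them along vertical lines, and use a second device to adjust the width.

Only Section 2 is used here. All program names are defined afresh, and again $L\ge4$.

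### 5.1 Gates and lines

For $2\le e\le g-3$, define the *gate*
$$
G_{g,e}Q={\to}\big[\,{\uparrow}^{e-2}\ \big|\ {\to}{\to}{\uparrow}{\leftarrow}{\uparrow}^{e-2}{\leftarrow}{\uparrow}^{g-e}{\to}{\to}{\downarrow}{\leftarrow}{\downarrow}^{g-e-2}{\to}Q\,\big].
$$
Called from $(-3,0)$, its main run passes in straight segments through
$$
\begin{gathered}
(-2,0),\ (0,0),\ (0,1),\ (-1,1),\ (-1,e-1),\ (-2,e-1),\\
(-2,g-1),\ (0,g-1),\ (0,g-2),\ (-1,g-2),\ (-1,e),\ (0,e).
\end{gathered}
$$
This gives the following property.

**(G)** The gate fills $[-2,-1]\times[0,g-1]$ and the cells of column 0 in rows $0,1,e,g-2,g-1$. The run that calls $Q$ from $(0,e)$ contains these five cells and all of $\{-1\}\times[0,g-1]$.

Put $\lambda Q={\leftarrow}[{\uparrow}\mid{\downarrow}\mid Q]$, and define
$$
\begin{aligned}
X&={\to}^{L}[\,{\uparrow}{\uparrow}{\leftarrow}{\downarrow}W\mid{\downarrow}{\downarrow}{\leftarrow}{\uparrow}W\,],\\
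W&=\lambda^{L-2}{\leftarrow}[\,{\uparrow}{\uparrow}X\mid{\downarrow}^4Y\mid F\,],\\
Y&=\pi_3^{L-1}{\to}\big[\,{\downarrow}\ \big|\ {\uparrow}{\uparrow}[H\mid{\to}E]\ \big|\ {\to}[\,{\uparrow}\mid{\downarrow}{\downarrow}[B_0\mid{\leftarrow}{\leftarrow}{\uparrow}W]\,]\,\big],\\
E&={\uparrow}[\,{\uparrow}^7\mid B_1\,],\\
B_j&=G_{5+3j,\,2}\,X\quad(j\ge0),\qquad M_k=G_{8+5k,\,2+5k}\,X\quad(k\ge1).
\end{aligned}
$$
The programs $H$ and $F$ are specified later. They begin with a single ${\uparrow}$ and a single ${\leftarrow}$, respectively.

Tracing these words in unobstructed space gives the following descriptions. In both, the whiskers of $W$ that point toward the line just traversed are blocked by that line.

**(X)** Called from $(0,y)$, the line $X$ fills $[1,L]\times\{y\}$. Its upper branch fills $[1,L]\times[y+1,y+2]$. The main run of that branch passes through $(L,y+2)$ and then attempts the last step of $W$, to $(0,y+1)$. The lower branch is the reflection in row $y$.

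**(Y)** Called from $(0,y)$, the program $Y$ fills $[1,L+1]\times[y-2,y+2]$. It calls $H$ from $(L,y+2)$, calls $E$ from $(L+1,y+2)$, and calls $B_0$ from $(L+1,y-2)$. Its return run passes through $(L+1,y-2)$ and $(L,y-2)$, and then attempts the last step of $W$, to $(0,y-1)$.

**Lemma 4.** For every choice of $F$ and $H$, when called from $(0,0)$:

1. $B_j$ fills $[1,L+3]\times[0,4+3j]$.
2. $M_k$ fills $[1,2L+7]\times[0,7+5k]$.

*Proof.* Translate the call to $(-3,0)$. Consider $G_{g,e}X$ with $g=5+3j+5k$ and $e=2+5k$. The program $B_j$ is the case $k=0$, and $M_k$ is the case $j=1$. Whenever $W$ completes its last step inside the gate's rows, $F$ is blocked by column $-1$, by (G).

The first copy of $X$ and its two branches fill $[1,L]\times[e-2,e+2]$.

*Growth above row $e$.* Suppose $X$ has been called from $(0,y)$, where $y=e+3i$ and $0\le i\le j$. If $i=j$, the last step of its upper $W$ is blocked by $(0,g-2)$.

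Otherwise that step reaches $(0,y+1)$. The exit ${\downarrow}^4Y$ is blocked by $(0,y)$, and the exit ${\uparrow}{\uparrow}X$ calls $X$ from $(0,y+3)$. The lower branch of this new $X$ is blocked at once by $(L,y+2)$, which is on its run.

By induction, these runs fill $\{0\}\times[e+1,g-3]$ and $[1,L]\times[e+3,g-1]$.

*Growth below row $e$.* Suppose a return run attempts the step to $(0,y-1)$, where $y=e-5i$ and $0\le i\le k$. If $i=k$, the step is blocked by $(0,1)$.

Otherwise the step succeeds. The exit ${\uparrow}{\uparrow}X$ is blocked by $(0,y)$, and the exit ${\downarrow}^4Y$ calls $Y$ from $(0,y-5)$. By (Y), this produces the next return run.

By induction, these runs fill $\{0\}\times[2,e-1]$ and $[1,L+1]\times[0,e-3]$, apart from the calls to $H$, $E$ and $B_0$.

If $k=0$, there are no such calls. This proves (1).

Now let $k\ge1$ and $j=1$. Every call to $H$ is blocked, because the preceding return run passed through the cell directly above it. For the same reason, $E$ is blocked in every copy of $Y$ except the first.

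In the first copy, $E$ is called from $(L+1,e-3)$. By (1), it fills $[L+1,2L+4]\times[e-2,e+5]$, and $e+5=g-1$. The $k$ calls to $B_0$ fill $[L+2,2L+4]\times[0,e-3]$. All these sets, together with the gate, partition $[-2,2L+4]\times[0,g-1]$. This proves (2). ∎

### 5.2 Vertical lines

Given $m\ge466$ and $n\ge61$, choose the parameters as follows.

- Choose $t\in\{0,1,2\}$ and an integer $w$ with $n=3w+2t+6$.
- Put $L=\lfloor(w-9)/2\rfloor$. Then $L\ge4$ and $w\in\{2L+9,2L+10\}$.
- Choose $h\in\{43,58\}$ with $h\equiv m\pmod2$, and put $\ell=(m-h)/2\ge204$.

For $c\equiv3\pmod5$ with $c\ge13$, define
$$
N_c=\pi_c^{\,w-2L-7}M_{(c-8)/5}.
$$
By Lemma 4, $N_c$ fills $[1,w]\times[0,c-1]$ from $(0,0)$.

Every integer at least $204$ is a sum of 13s and 18s, so we can partition $\ell$ consecutive rows into intervals of these two heights. Define two programs.

- $U$ takes $\ell$ steps up. From the bottom cell of each interval, of height $c$, it calls $N_c$. From its last cell it calls ${\leftarrow}D$.
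- $D$ takes $\ell$ steps down. From the bottom cell of each interval, of height $c$, it calls $N_c$. From its last cell it also calls ${\leftarrow}U$.

These use $2\ell+2$ instructions in addition to $N_{13}$ and $N_{18}$.

**Lemma 5.** Let $b=a+2s+1$ with $s\ge0$. Suppose a run ends at $(b,0)$, contains $(a,0)$, and has no cell in $[a+1,b-1]\times\{0\}$ or above row 0. Then its extensions through $U$ fill
$$
\big([a+1,b-1]\times\{0\}\big)\ \cup\ \big([a,b+w]\times[1,\ell]\big).
$$
The statement reflected in row 0 holds for $D$.

*Proof.* The first $U$ fills column $b$ over rows $[1,\ell]$, and its calls fill $[b+1,b+w]\times[1,\ell]$.

The main run then moves one column west, descends through $D$ to row 0, moves west again, ascends through $U$, and so on. On each of these later lines, every call to $N_c$ is blocked at its first step. Indeed, the cell immediately to the east is already on the run.

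The process ends in column $a$, where the last step of $D$ is blocked by $(a,0)$. The proof for $D$ is the same, with the roles of the two lines exchanged. ∎

### 5.3 Proof of (C)

The target is the rectangle
$$
[-w-3,\ 2w+2t+2]\times[-\ell,\ h+\ell-1],
$$
which has $n$ columns and $m$ rows. Call rows $[0,h-1]$ the *band*. We use three pairs of columns,
$$
(a,b)=(-w-3,\,-w-2),\qquad(-1,\,0),\qquad(w+1,\,w+2t+2).
$$
The three intervals $[a,b+w]$ partition the columns of the target.

For each pair, we will call $U$ from $(b,h-1)$ by a run in the band that contains $(a,h-1)$. We will also call $D$ from $(b,0)$ by a run in the band that contains $(a,0)$. We leave empty the cells of rows $0$ and $h-1$ strictly between $a$ and $b$. Lemma 5 then fills those cells and everything outside the band. It remains to fill the rest of the band while making these six calls.

**Columns $-1$ and $0$.** Place the seed at $(-1,0)$ and grow its column over rows $[0,h-1]$. From the top cell call ${\to}U$. From the seed step east to $(0,0)$. That cell calls $D$ and grows column 0 over rows $[0,h-2]$.

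**Columns $[1,w]$.** From $(0,5)$ call $B_{(h-10)/3}$, which fills $[1,L+3]\times[5,h-1]$.

From $(0,0)$ call $\pi_5G_{5,2}Y$. This calls $Y$ from $(4,2)$, and the last step of its return run is blocked by $(4,1)$. Here $E$ is not blocked. By (G), (Y) and Lemma 4, the runs not entering $H$ fill
$$
\big([1,2L+8]\times[0,4]\big)\ \cup\ \big([L+5,2L+8]\times[5,12]\big).
$$

The program $H$ is called from $(L+4,4)$, and we now define it. It ascends to row $h-1$. From row 13 it calls $\pi_{h-13}^{L+4}$, which fills $[L+5,2L+8]\times[13,h-1]$. It then continues east along row 13 to column $w$, growing each of the columns $2L+9,\dots,w$ over rows $[0,h-1]$.

**Columns east of $w$.** Column $w$ makes three calls:

- from row $h-1$, the program ${\to}{\downarrow}{\to}^{2t+1}{\uparrow}U$;
- from row $0$, the program ${\to}{\uparrow}{\to}^{2t+1}{\downarrow}[D\mid N_h]$;
- from row $2$, the program $\pi_{h-4}^{2t+2}$.

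The first two make the required calls for the third pair $(a,b)$. Together the three fill the band in columns $[a,b]$, apart from the cells left for Lemma 5. The call to $N_h$ fills the band in columns $[b+1,b+w]$.

**Columns $[-w-1,-2]$, rows $[0,6]$.** The seed also calls
$$
\overline\pi_7^{\,w-L-2}\ \overline G_{7,4}\,[\,{\downarrow}{\downarrow}\mid W\,].
$$
The mirrored gate ends at $(q,4)$, where $q=L-w-2$. The whisker fills the two remaining cells of column $q$.

The line $W$ runs west to $(-w-1,4)$, and its whiskers fill rows 3 and 5 along the way. Its upper exit calls $X$, which runs east along row 6 until it is blocked by $(q,6)$. Its lower exit calls $Y$, which runs east along row 0, with whiskers in rows 1 and 2, until it is blocked by $(q,0)$. Neither $X$ nor $Y$ reaches its exits. Thus $[-w-1,-2]\times[0,6]$ is filled.

**The remaining western cells.** The exit $F$ is called from $(-w-1,4)$, and we now define it. It steps west to $(-w-2,4)$ and grows that column over rows $[1,h-2]$. The column calls $N_{13}$ from row 7 and $N_{h-20}$ from row 20. These fill $[-w-1,-2]\times[7,h-1]$.

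From $(-w-2,4)$, the program also steps west and grows column $-w-3$ over rows $[0,h-1]$. The top cell of that column calls ${\to}U$, and the bottom cell calls ${\to}D$.

**Conclusion.** The pieces above are pairwise disjoint. Together with the seed and the six applications of Lemma 5, they partition the target. By Lemma 1, the system is directed and assembles the target.

The programs $U$ and $D$ use $2\ell+2\le m$ tile types. Five further parts use $L+O(1)$ types each: $X$, $W$, $Y$, and the two lines $\pi_{h-13}^{L+4}$ and $\overline\pi_7^{\,w-L-2}$. Everything else has bounded size, since $h\le58$, $t\le2$, and only boundedly many of the programs $B_j$, $M_k$ and $N_c$ occur.

As $L\le n/6$, the total is at most $m+\frac56n+O(1)$. ∎

## 6. What remains open

Combining the theorem with [4] gives
$$
\frac1{58}\le\liminf_{n\to\infty}\frac{\mathsf K(n,n)}n\le\frac53,
\qquad
\limsup_{n\to\infty}\frac{\mathsf K(n,n)}n\le\frac{11}6 .
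$$
We have not determined the optimal constant, or whether the limit exists. Our constructions save tile types in only one of the two directions. We also prove no new lower bound. In particular, we leave open whether $\Omega(n)$ types are needed by undirected systems all of whose terminal assemblies are $n\times n$ squares.
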